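# Type Two Cuts with a Given Multiplier and Bad Cuts in Ultrapowers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jin proved that every nonstandard universe has a type two cut, and that the $\aleph_1$-isomorphism property yields bad cuts. Let $\kappa$ be the degree of saturation of the universe. We show that: (1) no cut of coinitiality below $\kappa$ is the multiplier $M(U)$ of a type two cut, while every cut of coinitiality $\kappa$ which is closed under multiplication and under one fixed power is the multiplier of $2^\kappa$ of them; (2) bad cuts exist whenever the infinite integers have coinitiality $\omega_1$; (3) the Continuum Hypothesis is equivalent to the existence of bad cuts in every hyperfinite time line of every ultrapower over $\mathbb N$; (4) whether every such ultrapower has at least one bad cut is independent of $ZFC+\neg CH$.

# 0 Introduction

Nonstandard universes are assumed to be $\omega_1$-saturated, and $\mathbb N$ is the set of standard positive integers. By a cut we mean a non-empty proper initial segment of ${}^*\mathbb N$ closed under addition. The *multiplier* of a cut $U$ is
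$$M(U)=\{y:(\forall z\in U)\,(yz\in U)\},$$
a cut closed under multiplication. For a cut $M$ put
$$xM=\{y:(\exists z\in M)\,(y<xz)\},\qquad x/M=\{y:(\forall z\in M)\,(y<x/z)\}.$$
A cut $U$ has *type one* if it equals $xM(U)$ with $x\in U$ or $x/M(U)$ with $x\notin U$, and *type two* otherwise. We write $cof(U)$ for the cofinality of $U$ and $coin(U)$ for the coinitiality of ${}^*\mathbb N\smallsetminus U$. A *time line* is an interval $[1,H]$ with $H$ infinite. A cut $U\subseteq[1,H]$ is *bad* if no set of Loeb measure one in $[1,H]$ is meager in the $U$-topology of Keisler and Leth [KL]. We use this notion only through Lemma 3 below.

Keisler and Leth showed that bad cuts have type two, and asked whether cuts of either kind must exist. They found a universe with bad cuts assuming $2^\omega<2^{\omega_1}$, and Jin [J1] found one in $ZFC$. In [J2] Jin proved that type two cuts always exist, and that the $\aleph_1$-isomorphism property puts a bad cut in every time line. Some hypothesis is needed for bad cuts, since Schmerl [S] later constructed highly saturated universes which have none.

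In [J2] the multiplier of the type two cut is determined by where a transfinite construction halts. In §1 we prescribe it in advance. The *degree of saturation* $\kappa(V)$ of a universe $V$ is the least cardinality of a family of hyperfinite sets with the finite intersection property and no common point. Clearly $\omega_1\leqslant\kappa(V)\leqslant coin(\mathbb N)$. We prove that $\kappa(V)$ is exactly the least coinitiality of the multiplier of a type two cut. At this coinitiality every multiplicatively closed cut is such a multiplier, provided it is closed under one fixed power. The proviso cannot be omitted in general, but it can when $coin(\mathbb N)=\kappa(V)$. In §2 we deduce that $coin(\mathbb N)=\kappa(V)$ gives bad cuts in every time line, with no isomorphism property and no assumption on cardinal arithmetic.

In §3 we turn to ultrapowers, by which we mean ultrapowers of the standard universe by nonprincipal ultrafilters on $\mathbb N$. The theorem on bad cuts in [J2] need not apply to any of them, since by [Sh1] it is consistent that none has the isomorphism property. We prove the following.

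- In $ZFC$, some ultrapower has bad cuts in all its time lines.
- Every ultrapower has bad cuts in all its time lines if and only if $CH$ holds.
- After $\aleph_2$ or more Cohen reals are added, the ultrapower by some selective ultrafilter has no bad cuts at all.
- In the side-by-side Sacks model $CH$ fails and every ultrapower has a bad cut.

Several tools are borrowed. The link between saturation and paths through trees is due to Malliaris and Shelah [MS1], [MS2]. For pulling an ultrafilter back from a Boolean algebra compare [MS3]. Controlling an ultrapower along a forcing extension goes back to [C] and [Sh2]. Our finite combinatorics rests on the piercing theorem for $d$-intervals of Gyárfás and Lehel, which we use with the bound in [A].

We write $\lfloor r\rfloor$ for the integer part of $r$, and $|A|$ for the internal size of a set or the length of a sequence. A positive hyperreal is *bounded* if it lies below some $n\in\mathbb N$.

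# 1 Type Two Cuts

Fix a universe $V$ and let $\kappa=\kappa(V)$. "By saturation" refers to the fact that fewer than $\kappa$ finitely satisfiable internal conditions on a member of a hyperfinite set can be satisfied together.

A *word* is an internal sequence of zeros and ones of finite or hyperfinite length. A *path* is a sequence $\langle c_\alpha:\alpha<\kappa\rangle$ of words, strictly increasing under extension and with lengths bounded in ${}^*\mathbb N$, such that no word extends every $c_\alpha$.

**Lemma 1** (Malliaris and Shelah) *The cardinal $\kappa$ is regular and there is a path.*

Here is how to read this from the literature. Let $\mathfrak p_V$ be the least $\lambda+\theta$ such that ${}^*\mathbb N$ has an unfilled $(\lambda,\theta)$-gap, with $\lambda,\theta$ infinite. Let $\mathfrak t_V$ be the least length of an increasing sequence without an upper bound in a hyperfinite tree of internal sequences; this is a regular cardinal. Then $\mathfrak t_V\leqslant\mathfrak p_V$ by [MS1, Theorem 9.1]. Types of size less than $\mathfrak p_V$, of bounded complexity and with parameters in a hyperfinite set, are realized (see [MS2], and [U, Theorem 2.8] applied to the $*$-image of a copy of the hereditarily countable sets). So $\mathfrak p_V\leqslant\kappa$. Trivially $\kappa\leqslant\mathfrak t_V$. Writing the entries of the sequences as binary blocks of one fixed length turns a witness for $\mathfrak t_V$ into a path.

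**Theorem 2** *There is a $w\in{}^*\mathbb N$ such that the following hold for every cut $M$ closed under multiplication.*

*(1) If $coin(M)<\kappa$, then every cut with multiplier $M$ has type one.*

*(2) Suppose $coin(M)=\kappa$ and $x^w\in M$ for all $x\in M$. Whenever $K/L$ exceeds every element of $M$, there are at least $2^\kappa$ type two cuts $U$ with $M(U)=M$, $L\in U$ and $K\notin U$.*

*If $coin(\mathbb N)=\kappa$, one can take $w=1$.*

**Proof:** Part (1) follows from a local statement.

**Claim 2.1** Let $M=M(U)$, $\lambda=coin(M)$ and $H\notin M$. If every family of $\lambda$ internal subsets of $[1,H]$ with the finite intersection property has a common point, then $U$ has type one.

Proof of Claim 2.1: Let $\{m_\alpha:\alpha<\lambda\}$ be coinitial in ${}^*\mathbb N\smallsetminus M$. Choose $a,a_\alpha\in U$ with $aH\notin U$ and $a_\alpha m_\alpha\notin U$. The multiples of $a$ are cofinal in $U$, so the sets $\{y\leqslant H:a_\alpha\leqslant ay\leqslant a_\alpha m_\alpha\}$ have the finite intersection property. Hence some $x$ satisfies $a_\alpha\leqslant x\leqslant a_\alpha m_\alpha$ for all $\alpha$.

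Suppose $x\in U$. Then $xM\subseteq U$. If $y\in U$, then $y<xm_\alpha$ for all $\alpha$, so $z=\lfloor y/x\rfloor+1\in M$ and $y<xz$. Thus $U=xM$.

Suppose $x\notin U$. Then $U\subseteq x/M$. If $y\notin U$, then $x<ym_\alpha$ for all $\alpha$, so $z=\lfloor x/y\rfloor+1\in M$ and $y>x/z$. Thus $U=x/M$.

**Claim 2.2** If $coin(\mathbb N)=\kappa$, there is a path such that for every infinite $d$ some $\alpha$ satisfies $|c_\beta|-|c_\alpha|\leqslant d$ for all $\beta$.

Proof of Claim 2.2: Let $\langle H_\alpha:\alpha<\kappa\rangle$ be strictly decreasing and coinitial in ${}^*\mathbb N\smallsetminus\mathbb N$. We construct internal permutations $\pi_\beta$ of $[1,H_0]$ for $\beta<\kappa$, and distinct points $x_\xi$ for $\xi<\omega_1$, such that

(a) $\pi_\beta$ agrees with $\pi_\alpha$ on $(H_\alpha,H_0]$ for $\alpha<\beta$,

(b) $\pi_\beta^{-1}(x_\xi)\leqslant H_\beta$ for all countable $\xi\leqslant\beta$.

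Let $\pi_0$ be the identity. For $\beta>0$ consider finitely many of the demands on $\pi_\beta$ with indices below $\beta$, and let $\alpha$ be the largest index involved. The finitely many $x_\xi$ in question lie in $\pi_\alpha([1,H_\alpha])$. Rearranging $\pi_\alpha$ on $[1,H_\alpha]$ so that they come first meets these demands. So $\pi_\beta$ exists by saturation. If $\beta<\omega_1$, we then pick a new point $x_\beta$ in the uncountable set $\pi_\beta([1,H_\beta])$.

For an internal permutation $\pi$ and $0\leqslant k\leqslant H_0$, form a word $c(\pi,k)$ with one block for each $j=H_0,H_0-1,\dots,k+1$, in that order. The block for $j$ has length $j$ and contains a single one, whose position is the rank of $\pi(j)$ in $\{\pi(1),\dots,\pi(j)\}$. This set is the complement of $\pi((j,H_0])$. So $c(\pi,k)$ and $\pi\restriction(k,H_0]$ determine each other. By (a) the words $c_\alpha=c(\pi_\alpha,H_\alpha)$ increase, and $|c_\beta|-|c_\alpha|\leqslant H_\alpha^2$. These bounds are coinitial in the infinite integers.

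Suppose a word $c$ extends every $c_\alpha$. Take the least $k$ for which $c$ extends some $c(\pi,k)$, and fix such a $\pi$. For every $\alpha$ we have $k\leqslant H_\alpha$, and $\pi$ agrees with $\pi_\alpha$ on $(H_\alpha,H_0]$. By (b), $\pi^{-1}(x_\xi)\leqslant H_\alpha$ for all $\alpha\geqslant\xi$. Then $\xi\mapsto\pi^{-1}(x_\xi)$ injects $\omega_1$ into $\mathbb N$, which is absurd. This proves the claim.

If $coin(\mathbb N)=\kappa$, fix the path of Claim 2.2 and let $w=1$. Otherwise fix any path, let $h$ bound its lengths, and let $w=2^h$.

Let $M,L,K$ be as in (2). Put $e(j)=2^{2^j}$ and $Z=\{j:e(j)\notin M\}$. Since $e(j+1)=e(j)^2$, the set $Z$ has no least element and its image under $e$ is coinitial in ${}^*\mathbb N\smallsetminus M$. Choose $r\in Z$ with $Le(r)\leqslant K$, and let
$$T=\{t\geqslant0:r-t\in Z\}.$$
This is an initial segment of the nonnegative hyperintegers, of cofinality $\kappa$. We have:

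$(*)$ For each $t\in T$ there are $d$ and $\alpha$ such that $t+2d\in T$ and $|c_\beta|-|c_\alpha|\leqslant d$ for all $\beta$.

For the path of Claim 2.2 this holds because $T$ has uncountable cofinality, so that $t+2d\in T$ for some infinite $d$. In the other case take $d=h$. Indeed $e(h)=2^w\in M$ and $e(j)=e(j-h)^w$, so $Z$ is closed under subtracting $h$.

**Claim 2.3** There are $2^\kappa$ paths $\langle u_\alpha:\alpha<\kappa\rangle$ with one common sequence of lengths $\langle t_\alpha:\alpha<\kappa\rangle$, which starts at $0$ and is cofinal in $T$.

Proof of Claim 2.3: Using $(*)$ and the regularity of $\kappa$, recursively thin out the fixed path and choose even numbers $t_\alpha$, increasing and cofinal in $T$, such that $t_0=0$ and
$$t_{\alpha+1}-t_\alpha\geqslant2(|c_\beta|-|c_\alpha|)+2\quad\text{for all }\beta>\alpha.$$
Deleting a common prefix, assume $c_0$ is empty. For a word $u$, let $u^-$ be obtained by reading $u$ in consecutive pairs, replacing $00$ by $0$ and $11$ by $1$, and discarding everything else.

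Given $\eta\in2^\kappa$ we build increasing words $u_\alpha$ with $|u_\alpha|=t_\alpha$ and $u_\alpha^-=c_\alpha$. Let $u_0$ be empty. To get $u_{\alpha+1}$, append to $u_\alpha$ the pair $01$ or $10$ according to $\eta(\alpha)$. Then append the letters of $c_{\alpha+1}$ beyond $c_\alpha$, each doubled, and fill up with pairs $01$. Let $\beta$ be a limit. The same recipe extends any earlier $u_\alpha$ to a word $u$ with $|u|=t_\beta$ and $u^-=c_\beta$. So $u_\beta$ exists by saturation.

If $u$ extended every $u_\alpha$, then $u^-$ would extend every $c_\alpha$. Hence we have built a path, and different $\eta$ give different paths.

**Claim 2.4** The paths of Claim 2.3 determine distinct cuts as required in (2).

Proof of Claim 2.4: Let $j_\alpha=r-t_\alpha$. The numbers below $2^r$ whose $r$-digit binary expansion begins with $u_\alpha$ form an interval $I_\alpha=[s_\alpha,s_\alpha+2^{j_\alpha})$. These intervals decrease and have no common point. Put
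$$a_\alpha=L2^{s_\alpha},\qquad b_\alpha=a_\alpha e(j_\alpha),\qquad U=\{x:(\exists\alpha)\,(x\leqslant a_\alpha)\}.$$
No $b_\alpha$ belongs to $U$. As $a_0=L$ and $b_0\leqslant K$, we have $L\in U$ and $K\notin U$. If some $x\notin U$ were below every $b_\alpha$, then $\lfloor\log_2(x/L)\rfloor$ would lie in every $I_\alpha$. So the $b_\alpha$ are coinitial in ${}^*\mathbb N\smallsetminus U$.

Neither endpoint of $I_\alpha$ is eventually constant, and the endpoints of $I_\alpha$ are multiples of $2^{j_\beta}$ for $\beta\geqslant\alpha$. Hence for each $\alpha$ there is a $\beta$ with
$$a_\alpha e(j_\beta)\leqslant a_\beta\quad\text{and}\quad b_\beta e(j_\beta)\leqslant b_\alpha.$$
Recall that $e(j_\beta)\notin M$. The first inequality shows that $U$ is a cut, that $M\subseteq M(U)$, and that $xM\neq U$ for $x\in U$. The numbers $e(j_\alpha)$ are coinitial outside $M$ and $a_\alpha e(j_\alpha)\notin U$, so $M(U)=M$. If $x\notin U$, choose $\alpha$ with $b_\alpha\leqslant x$. The second inequality gives $b_\beta\in(x/M)\smallsetminus U$. So $U$ has type two.

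Two different paths give disjoint intervals $I_\alpha,I'_\alpha$ for some $\alpha$. If $I_\alpha$ is the lower one, then $b_\alpha\in U'\smallsetminus U$. $\square$

**Remarks:** (1) Every universe has cuts $M$ as in part (2). Take a strictly decreasing sequence $\langle k_\alpha:\alpha<\kappa\rangle$ of infinite integers, and let $M$ consist of the numbers below all $2^{(2w)^{k_\alpha}}$. So Theorem 2 implies [J2, Theorem 1].

(2) One cannot always take $w=1$. Start from a universe $V_0$ with $\kappa(V_0)=\omega_1$ and a countably incomplete $\omega_2$-good ultrafilter $D$ on a set $I$. Form the limit ultrapower $V_1$ of $V_0$ using only functions with countable range. The usual proofs of Łoś's theorem and of $\omega_1$-saturation apply, as each witness depends on finitely many values of the parameters. In $V_0$ there is a decreasing $\omega_1$-chain of non-empty hyperfinite sets with no common point. Every countable set misses one member of it, so $\kappa(V_1)=\omega_1$. But the initial segment $\mathbb N^I/D$ is $\omega_2$-saturated. By Claim 2.1, none of its multiplicatively closed cuts of coinitiality $\omega_1$ is the multiplier of a type two cut.

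# 2 Bad Cuts

A strictly increasing hyperfinite sequence $f$ in ${}^*\mathbb N$ *crosses* $U$ if its terms in $U$ are cofinal in $U$. Let
$$\sigma(f)=\sum_{1\leqslant m<|f|}f(m)/f(m+1).$$
We need two facts from [KL]. The first is in Proposition 4.5 there, and both are recalled in [J2].

**Lemma 3** *(1) A cut $U$ is bad iff $\sigma(f)$ is unbounded for every $f$ crossing $U$.*

*(2) Bad cuts have type two, and type two cuts have uncountable cofinality and coinitiality.*

In particular badness does not depend on the time line containing the cut.

**Theorem 4** *Suppose $coin(\mathbb N)=\kappa(V)$, as is the case if $coin(\mathbb N)=\omega_1$. Whenever $K/L$ is unbounded, there are at least $2^{\kappa(V)}$ bad cuts containing $L$ and not $K$. In particular every time line contains bad cuts.*

**Proof:** By Theorem 2 it suffices to check that a type two cut $U$ with $M(U)=\mathbb N$ is bad. This step is an easy consequence of [KL], and we include it for completeness.

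Suppose $f$ crosses $U$ and $\sigma(f)$ is bounded. For each $n\in\mathbb N$ only finitely many $m$ satisfy $f(m+1)\leqslant nf(m)$. So only countably many terms $f(m)$ have $f(m+1)/f(m)$ bounded. By Lemma 3(2) there are $a\in U$ and $b\notin U$ such that $[a,b]$ contains none of these terms. Therefore the internal minimum
$$\rho=\min\{f(m+1)/f(m):m<|f|,\ a\leqslant f(m)\leqslant b\}$$
is unbounded. Given $x\in U$, choose $m$ with $f(m)\geqslant\max(x,a)$ and $f(m+1)\in U$. Then $\rho x\leqslant f(m+1)$. Hence $\lfloor\rho\rfloor\in M(U)=\mathbb N$, a contradiction. $\square$

# 3 Bad Cuts in Ultrapowers

To make a cut good we shall cover a cofinal part of it by a very small hyperfinite set. The covering sets have to be added without filling certain gaps, and the next lemma makes this possible. We identify finite subsets of $\mathbb N$ with their codes in $\mathbb N$. A *$d$-interval* is a union of at most $d$ bounded intervals of $\mathbb N$.

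By [A, Theorem 1], a finite family of pairwise intersecting non-empty $d$-intervals is met by a set of at most $2d^2$ points. The points can be rounded down to integers. By compactness of $(\mathbb N\cup\{\infty\})^{2d^2}$ the same holds for infinite families.

**Lemma 5** *Let $k\geqslant0$ and $d\geqslant1$. There is an $m$ with the following property. To any functions $t_1,\dots,t_k$ from finite subsets of $\mathbb N$ to $\mathbb N$ one can assign sets $T_1,\dots,T_k\subseteq\mathbb N$ of size at most $m$, with $T_j$ defined arithmetically and uniformly from $t_1,\dots,t_j$ alone, so that:*

*if $|F|\leqslant d$ and $J_1,\dots,J_k$ are $d$-intervals with $J_j\cap T_j=\emptyset$, then some $A\supseteq F$ with $|A|\leqslant2^kd$ satisfies $t_j(A)\notin J_j$ for all $j$.*

**Proof:** We use induction on $k$, for all $d$ at once. For $k=0$ take $A=F$. For $k>0$ let $T_1,\dots,T_{k-1}$ be the sets provided for $k-1$ and $2d$. Call $(F,J_1,\dots,J_k)$ an obstruction if $|F|\leqslant d$, the $J_j$ are $d$-intervals, $J_j\cap T_j=\emptyset$ for $j<k$, and no $A$ as in the conclusion exists.

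Take two obstructions, possibly equal, and apply the induction hypothesis to $F\cup F'$ and the sets $J_j\cup J'_j$ for $j<k$. We get $A\supseteq F\cup F'$ with $|A|\leqslant2^kd$ and $t_j(A)\notin J_j\cup J'_j$ for $j<k$. Necessarily $t_k(A)\in J_k\cap J'_k$. So the last entries of obstructions are non-empty and pairwise intersecting. Let $T_k$ be the set of least code which has at most $2d^2$ points and meets them all. A tuple with $J_k\cap T_k=\emptyset$ is then not an obstruction. $\square$

One construction will serve both in $ZFC$ and in the Cohen model. Let $W$ be the ground model of set theory. All sets $S\subseteq\omega_2$ below are taken from $W$. Let $P_S$ be the forcing of finite partial functions from $S\times\mathbb N\times2$ to $\mathbb N$. Let $R_S$ consist of the $P_S$-names for functions $\mathbb N\to\mathbb N$, and $B_S$ of the $P_S$-names for subsets of $\mathbb N$, both modulo forced equality. We omit the subscript when $S=\omega_2$.

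Thus $B_S$ is a complete Boolean algebra, the countable power of the completion of $P_S$. By the countable chain condition every member of $R$ lies in some $R_S$ with $S$ countable, and likewise for $B$.

For an arithmetical formula $\varphi$ and $\bar x$ in $R$, let $\|\varphi(\bar x)\|\in B$ name $\{n:\varphi(\bar x(n))\}$. Given an ultrafilter $E$ on $B_\beta$ and $S\subseteq\beta$, let $\mathfrak N_S$ be $R_S$ modulo the relation $\|x=y\|\in E$. Taking least witnesses shows that $\mathfrak N_S\models\varphi(\bar x)$ iff $\|\varphi(\bar x)\|\in E$. So these models form an elementary system of extensions of $(\mathbb N,+,\cdot,<)$, and they do not change when $E$ is extended.

Let $A_\alpha(n)$ and $g_\alpha(n)$ name the values of the generic function at $(\alpha,n,0)$ and $(\alpha,n,1)$. We read $A_\alpha(n)$ as a finite set. For $p\in P$ let $\hat p\in B$ name $\mathbb N$ if $p$ is in the generic filter, and $\emptyset$ otherwise.

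**Lemma 6** *Let $G$ be either the trivial filter $\{\emptyset\}$ or a $P$-generic filter over $W$. In $W[G]$ there is an ultrafilter $E$ on $B$, containing the cofinite sets and all $\hat p$ with $p\in G$, such that:*

*(1) for $\alpha<\omega_2$, the set $A_\alpha$ contains every element of $\mathfrak N_\alpha$, and $|A_\alpha|\leqslant x$ for every infinite $x\in\mathfrak N_\alpha$;*

*(2) if $x\in R_\alpha$ is infinite in $\mathfrak N_\alpha$, then the name for $\{n:g_\alpha(x(n))=n\}$ is in $E$;*

*(3) every cut of $\mathfrak N=\mathfrak N_{\omega_2}$ with uncountable cofinality and coinitiality is crossed by a sequence $f$ coded in $\mathfrak N$ with $\sigma(f)\leqslant1$.*

**Proof:** For $0<\beta<\omega_2$ fix in $W$ a nondecreasing sequence $\langle S^\beta_\xi:\xi<\omega_1\rangle$ of countable sets with union $\beta$. We build ultrafilters $E_\beta$ on $B_\beta$ and let $E$ be their union. Let $E_0$ be nonprincipal. For $\beta>0$ we require $E_\beta$ to contain the following.

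(a) All members of $E_\alpha$ for $\alpha<\beta$, and all $\hat p$ with $p\in G\cap P_\beta$.

(b) All $\|\tau\notin[a,b]\|$ for which, with $S=S^\beta_\xi$ for some $\xi$, we have $\tau\in R_S$, $a,b\in\bigcup_{\alpha<\beta}R_\alpha$, and the interval $[a,b]$ misses $\mathfrak N_{S\cap\alpha}$ for every $\alpha<\beta$.

(c) If $\beta=\alpha+1$: all $\|x\in A_\alpha\|$ with $x\in R_\alpha$ and, when $x$ is infinite in $\mathfrak N_\alpha$, also $\|\,|A_\alpha|\leqslant x\|$ and the name in (2).

**Claim 6.1** These elements have the finite intersection property.

Proof of Claim 6.1: Consider finitely many of them. Choose $\alpha<\beta$ so that those from (a) can be replaced by one $e\in E_\alpha$ and one $\hat p$, and so that all endpoints in (b) lie in $R_\alpha$. If $\beta$ is a successor, let $\alpha$ be its predecessor. List the elements from (b) as $\|\tau_j\notin J_j\|$ for $1\leqslant j\leqslant k$, with associated sets $S_1\subseteq\dots\subseteq S_k$. Let $x_1,\dots,x_d\in R_\alpha$, where $d\geqslant1$, include the names used in (c).

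Write $p=p_0\cup p_1$ with $p_0\in P_\alpha$ and $p_1\in P_{\beta\smallsetminus\alpha}$. Take $n_0\geqslant2^kd$ above all second coordinates in the domain of $p$. Fix a well-ordering of $P$ in $W$.

In a $P_\alpha$-generic extension $W[G']$, define for $n>n_0$ and finite $A\subseteq\mathbb N$
$$q_0=p_1\cup\{(\alpha,n,0)\mapsto A\}\cup\{(\alpha,i,1)\mapsto n:i\in A,\ i>n_0\}.$$
For $j=1,\dots,k$ let $q_j$ be the first extension of $q_{j-1}$ in $P_{\beta\smallsetminus\alpha}$ such that $r\cup q_j$ decides $\tau_j(n)$ for some $r\in G'\cap P_{S_j\cap\alpha}$. It exists: since $\tau_j$ is a $P_{S_j}$-name, the $r$ admitting such an extension are dense in $P_{S_j\cap\alpha}$. The value decided does not depend on $r\in G'$. Call it $t_{j,n}(A)$.

Let $T_{1,n},\dots,T_{k,n}$ be given by Lemma 5 for $t_{1,n},\dots,t_{k,n}$. As the sets $S_j$ increase, the sequence $\langle T_{j,n}:n>n_0\rangle$ is defined from $G'\cap P_{S_j\cap\alpha}$ and parameters in $W$. So there are names $y_{j,1},\dots,y_{j,m}\in R_{S_j\cap\alpha}$ for which it is forced that
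$$T_{j,n}\subseteq\{y_{j,1}(n),\dots,y_{j,m}(n)\}\quad\text{for all }n>n_0.$$
By the hypothesis in (b), each $\|y_{j,l}\notin J_j\|$ is in $E_\alpha$. Let $e'\in E_\alpha$ be the meet of these elements, of $e$, $\hat p_0$ and $\{n:n>n_0\}$, and of $\|x_i>n_0\|$ for the infinite $x_i$.

We finish by a forcing argument over $W$ about these finitely many names. Since $e'\neq0$, some condition in $P_\alpha$ forces some $n$ into $e'$. Let $G'$ contain that condition. In $W[G']$, Lemma 5 gives $A\supseteq\{x_1(n),\dots,x_d(n)\}$ with $|A|\leqslant n_0$ and $t_{j,n}(A)\notin J_j(n)$ for all $j$. Force further with $P_{\beta\smallsetminus\alpha}$ below the corresponding $q_k$. Then $p$ is in the generic filter, $A_\alpha(n)=A$, and $\tau_j(n)=t_{j,n}(A)$. For the infinite $x_i$ we also have $|A|\leqslant x_i(n)$ and $g_\alpha(x_i(n))=n$. So $n$ belongs to all the sets under consideration, and their meet in $B_\beta$ is not zero.

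The construction is therefore possible, and (c) gives (1) and (2).

**Claim 6.2** For every cut $U$ of $\mathfrak N$ there is an $\alpha<\omega_2$ such that $U\cap\mathfrak N_\alpha$ is cofinal in $U$ or $\mathfrak N_\alpha\smallsetminus U$ is coinitial in $\mathfrak N\smallsetminus U$.

Proof of Claim 6.2: Otherwise choose for each $\gamma<\omega_2$ an interval $J_\gamma=[a_\gamma,b_\gamma]$ missing $\mathfrak N_\gamma$, with $a_\gamma\in U$ and $b_\gamma\notin U$. Take $\delta<\omega_2$ of cofinality $\omega_1$ such that $a_\gamma,b_\gamma\in\mathfrak N_\delta$ for all $\gamma<\delta$. Let $\mathcal J=\{J_\gamma:\gamma<\delta\}$. The endpoints of countably many members of $\mathcal J$ lie in one $\mathfrak N_\gamma$ with $\gamma<\delta$, and then $J_\gamma$ is contained in all those members.

We show by induction on $\beta\in[\delta,\omega_2)$ that for every countable $S\subseteq\beta$ some member of $\mathcal J$ misses $\mathfrak N_S$. For $\beta=\delta$ this holds because $S$ is bounded in $\delta$. For $\beta>\delta$ we may enlarge $S$ to some $S^\beta_\xi$. There are only countably many distinct sets $S\cap\alpha$ with $\alpha<\beta$. By the induction hypothesis and the previous paragraph, one $J\in\mathcal J$ misses all the models $\mathfrak N_{S\cap\alpha}$. Its endpoints lie in $\mathfrak N_\delta$, so by (b) it misses $\mathfrak N_S$.

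But $a_\delta$ belongs to every member of $\mathcal J$, and to some $\mathfrak N_S$ with $S$ countable. This is a contradiction.

**Claim 6.3** Statement (3) holds.

Proof of Claim 6.3: Let $U$ be as in (3), take $\alpha$ from Claim 6.2, and put $A=A_\alpha$ and $s=|A|$. We first check that $A\cap U$ is cofinal in $U$ and that $sx\in U$ for all $x\in U$.

Case 1: $U\cap\mathfrak N_\alpha$ is cofinal in $U$. Then so is $A\cap U$. For $y\in U\cap\mathfrak N_\alpha$, uncountable cofinality gives $z\in U\cap\mathfrak N_\alpha$ with $\lfloor z/y\rfloor$ infinite. By (1), $sy\leqslant z$.

Case 2: $\mathfrak N_\alpha\smallsetminus U$ is coinitial in $\mathfrak N\smallsetminus U$. For $x\in U$ the next element of $A$ above $x$ is in $U$, since otherwise it would be the least element outside $U$. For $y\in\mathfrak N_\alpha\smallsetminus U$, uncountable coinitiality gives $z\in\mathfrak N_\alpha\smallsetminus U$ with $\lfloor y/z\rfloor$ infinite. Hence $sx<sz\leqslant y$. As $y$ was arbitrary, $sx\in U$.

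Now define in $\mathfrak N$ a sequence with $f(1)=1$, letting $f(m+1)$ be the least element of $A$ which is at least $sf(m)$, for as long as there is one. It has at most $s$ terms, so $\sigma(f)\leqslant1$. If $x\in U$ and $f(m)$ is the last term not above $x$, then $f(m+1)$ exists and lies in $U$. So $f$ crosses $U$. $\square$

**Theorem 7** *(1) There is an ultrapower in which every time line contains a bad cut.*

*(2) $CH$ holds iff every time line in every ultrapower contains a bad cut.*

**Proof:** Apply Lemma 6 with $G$ trivial, so that no extension of the set-theoretic universe is made.

**Claim 7.1** If $\beta\leqslant\omega_2$ and $B_\beta$ has cardinality at most $2^{\aleph_0}$, then $\mathfrak N_\beta$ is isomorphic to an elementary initial segment of $\mathbb N^{\mathbb N}/D$ for some ultrafilter $D$.

Proof of Claim 7.1: The algebra $\mathcal P(\mathbb N)$ has a free subalgebra on $2^{\aleph_0}$ generators. Map it onto $B_\beta$, and extend the map by Sikorski's theorem to a homomorphism $h:\mathcal P(\mathbb N)\to B_\beta$. Let $D=h^{-1}(E\cap B_\beta)$.

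Call $u:\mathbb N\to\mathbb N$ tame if the elements $h(u^{-1}\{i\})$, $i\in\mathbb N$, have join $1$. For tame $u$ there is a unique $\tilde u\in R_\beta$ with $\|\tilde u=i\|=h(u^{-1}\{i\})$ for all $i$. Every $x\in R_\beta$ arises in this way. Indeed, choose disjoint preimages of the elements $\|x=i\|$; the remainder of $\mathbb N$ is sent to $0$ by $h$, and can be added to the first of them.

For tame $u_1,\dots,u_k$ we have
$$h(\{n:\varphi(u_1(n),\dots,u_k(n))\})=\|\varphi(\tilde u_1,\dots,\tilde u_k)\|.$$
To see this, note that the left side is above $\bigwedge_j\|\tilde u_j=i_j\|$ whenever $\varphi(i_1,\dots,i_k)$ is true. So it is above the right side, and the same argument for $\neg\varphi$ gives equality. Thus the classes of tame functions form an elementary copy of $\mathfrak N_\beta$. A function pointwise below a tame function is tame, so the copy is an initial segment. This proves the claim.

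The models $\mathfrak N_\beta$ have infinite elements, so $D$ is nonprincipal. The algebra $B_{\omega_1}$ has cardinality $\aleph_1^{\aleph_0}=2^{\aleph_0}$. By Lemma 6(1), the numbers $|A_\alpha|$ for $\alpha<\omega_1$ are coinitial in the infinite part of $\mathfrak N_{\omega_1}$. So the claim gives an ultrapower with $coin(\mathbb N)=\omega_1$, and Theorem 4 proves (1). (Ultrapowers with this coinitiality are not new; compare [C].)

Under $CH$ the integers of every ultrapower have cardinality $\aleph_1$. Then $coin(\mathbb N)=\omega_1$ and Theorem 4 applies again.

If $CH$ fails, then $B$ has cardinality $\aleph_2^{\aleph_0}=2^{\aleph_0}$. So $\mathfrak N$ is an initial segment of the integers of some ultrapower. By Lemmas 3 and 6(3), no time line $[1,H]$ with $H\in\mathfrak N$ contains a bad cut. $\square$

It is natural to ask whether $CH$ is already equivalent to the existence of a bad cut somewhere in each ultrapower. The last two theorems show that $ZFC+\neg CH$ does not decide that statement.

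**Theorem 8** *After at least $\aleph_2$ Cohen reals are added to any model of $ZFC$, there is a selective ultrafilter on $\mathbb N$ whose ultrapower has no bad cuts.*

**Proof:** Absorbing all but $\aleph_2$ of the Cohen reals into the ground model, we may write the extension as $W[G]$ with $G$ generic for $P$. Take $E$ from Lemma 6 and let $D=\{b^G:b\in E\}$.

If $b^G=c^G$, then $b\wedge\hat p=c\wedge\hat p$ for some $p\in G$, so $b\in E$ iff $c\in E$. Hence $b^G\in D$ iff $b\in E$, and $D$ is a nonprincipal ultrafilter. Evaluation of names induces an isomorphism of $\mathfrak N$ onto $\mathbb N^{\mathbb N}/D$. By Lemmas 3 and 6(3) there are no bad cuts. By Lemma 6(2), each function $\mathbb N\to\mathbb N$ is constant or one-to-one on a member of $D$. So $D$ is selective. $\square$

**Theorem 9** *Force over a model $W$ of $CH$ with the countable support product of at least $\aleph_2$ copies of Sacks forcing. In the extension $CH$ fails and every ultrapower has a bad cut.*

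**Proof:** We use the standard properties of these products (see [B]). Cardinals are preserved, so $CH$ fails. Every real lies in an extension of $W$ by a countable subproduct, which is a copy of the product $\mathbb S$ of $\omega$ Sacks forcings. The forcing $\mathbb S$ is proper and has the Sacks property. That is, given $\ell:\mathbb N\to\mathbb N$ in $W$ tending to infinity, every new function $x:\mathbb N\to\mathbb N$ satisfies $x(n)\in Y_n$ for all $n$, for some sequence of sets $Y_n$ in $W$ with $|Y_n|\leqslant\ell(n)$.

By properness every real added by $\mathbb S$ has a name involving only countably many conditions. By $CH$ there are $\aleph_1$ such names. In $W$ list as $(p_\alpha,\dot f_\alpha,C_\alpha)$, for $\alpha<\omega_1$, all triples in which $\dot f_\alpha$ is such a name, $C_\alpha\in\mathbb N$, and $p_\alpha\in\mathbb S$ forces every $\dot f_\alpha(n)$ to code a finite increasing sequence with $\sigma(\dot f_\alpha(n))\leqslant C_\alpha$.

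We construct in $W$ functions $a_\alpha,b_\alpha:\mathbb N\to\mathbb N$ such that

(a) $b_\alpha(n)/a_\alpha(n)\to\infty$,

(b) if $\alpha<\beta$, then $2a_\alpha(n)\leqslant a_\beta(n)$ and $b_\beta(n)\leqslant b_\alpha(n)$ for all large $n$,

(c) some extension of $p_\alpha$ forces that, for all large $n$, at most one term of $\dot f_\alpha(n)$ lies in $[a_{\alpha+1}(n),b_{\alpha+1}(n)]$.

Let $a_0(n)=1$ and $b_0(n)=n$. At a limit $\beta$ take $\alpha_1<\alpha_2<\cdots$ cofinal in $\beta$. Choose $n_1<n_2<\cdots$ so that, from $n_i$ on, the inequalities (b) among $\alpha_1,\dots,\alpha_i$ hold and $b_{\alpha_i}(n)/a_{\alpha_i}(n)\geqslant i$. Let $a_\beta,b_\beta$ agree with $a_{\alpha_i},b_{\alpha_i}$ on $[n_i,n_{i+1})$.

At stage $\alpha+1$ let $\ell(n)$ tend to infinity so slowly that, for large $n$, we can fix $\ell(n)^3$ disjoint intervals of the form $[y,\ell(n)y]$ inside $[2a_\alpha(n),b_\alpha(n)]$. Call one of them crowded if it contains two terms of $\dot f_\alpha(n)$. Each crowded interval contributes at least $1/\ell(n)$ to $\sigma(\dot f_\alpha(n))$. So $p_\alpha$ forces that at most $C_\alpha\ell(n)$ are crowded. By the Sacks property, some extension of $p_\alpha$ confines the crowded intervals, for each large $n$, to a ground model list of length at most $C_\alpha\ell(n)^2$. Once $\ell(n)>C_\alpha$, let $[a_{\alpha+1}(n),b_{\alpha+1}(n)]$ be one of the fixed intervals outside this list. This completes the construction.

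Let $D$ be any nonprincipal ultrafilter on $\mathbb N$ in the final extension, and put
$$U=\{x:(\exists\alpha<\omega_1)\,(x\leqslant a_\alpha/D)\}.$$
By (a) and (b), $U$ is a cut containing no $b_\alpha/D$. Let $f$ be an increasing hyperfinite sequence with $\sigma(f)$ bounded. Represent it by finite sequences $f_n$ with a common bound on $\sigma(f_n)$. The sequence $\langle f_n:n\in\mathbb N\rangle$ lies in an $\mathbb S$-generic extension of $W$. By (c) and density there is an $\alpha$ such that $f$ has at most one term in $[a_{\alpha+1}/D,b_{\alpha+1}/D]$. So $f$ does not cross $U$. By Lemma 3, $U$ is bad. $\square$

**Remarks:** (1) The ultrapower of Theorem 8 has $coin(\mathbb N)=\omega_2$ by Lemma 6(1). So the hypothesis $coin(\mathbb N)=\omega_1$ in Theorem 4 cannot be relaxed to $coin(\mathbb N)\leqslant\omega_2$.

(2) Theorem 2 does not describe the multipliers of coinitiality greater than $\kappa(V)$. We also leave open whether Martin's Axiom with $\neg CH$ gives an ultrapower with no bad cuts at all.
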